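\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\inv}{\mathbf{Inv}}
\newcommand{\cov}{\mathbf{Cov}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\mb}{\overline{\mathbf{m}}}
\newcommand{\zb}{\overline{z}}
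\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Minimal integrity bases in closed form]{Minimal integrity bases in closed form\\ for 2D tensors of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give in closed form a minimal integrity basis for the invariant and covariant algebras of every real representation of $\OO(2)$. A product of imaginary parts of two irreducible invariant monomials belongs to this basis exactly when the two monomials have no non-zero partial weight in common. No cleaning algorithm is needed. The same rule holds for all compact generalized dihedral groups, which include the plane dihedral groups and the non-abelian axial groups in 3D, and it fails for every other index-two extension of a compact abelian group. For $\OO(2)$ we obtain the optimal degree bound for each kind of generator. In particular, the products have degree at most $N+2$, where $N$ is the highest harmonic order. Finally, we prove that these products are never needed to separate $\OO(2)$-orbits.
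\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A constitutive tensor describes a material only up to a change of orthonormal frame, so its intrinsic properties have to be expressed through invariants. In the plane these are called \emph{hemitropic} for the group $\SO(2)$ and \emph{isotropic} for the group $\OO(2)$. Two kinds of finite lists are used in mechanics. An \emph{integrity basis} generates the algebra of polynomial invariants, whereas a \emph{functional basis} is only asked to separate the orbits~\cite{WP}.

The invariants of the plane elasticity tensor go back to Verchery~\cite{Ver} and Vianello~\cite{Via}, whose method encodes each harmonic component by a complex number. Desmorat, Olive, Auffray, Desmorat and Kolev~\cite{DOADK} extended it to arbitrary representations. For $\SO(2)$ their answer is complete: a minimal integrity basis is made of the real and imaginary parts of the irreducible invariant monomials $\mm_l$, which we call \emph{atoms}. For $\OO(2)$ their theorem gives a generating set, in general not minimal, which contains the products $\Im(\mm_p)\Im(\mm_q)$ of atoms with no harmonic component in common. Minimality is then reached, one representation at a time, by a cleaning algorithm which compares ranks with the coefficients of the Hilbert series. Most products disappear, but not all. For the totally symmetric tensor of order twelve, there are $102$ conjugate pairs of non-real atoms and four products survive. More recently, Liu and Kileel~\cite{LK} have recovered generating sets for $\OO(2)$ and given a general algorithm for minimal generators up to a prescribed degree. To our knowledge, no rule predicting the surviving products has been given.

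Related questions have been studied for finite groups by means of zero-sum sequences. Schmid~\cite{Sch} found the highest degree of a generator, over all representations, for dihedral groups. Cziszter and Domokos~\cite[Section~5]{CD} did the same for finite generalized dihedral groups. Their \emph{zero-corner} relation is a sufficient condition for an invariant to be reducible, and the reducibility half of our criterion is a variant of it. What we show is that no further reduction is possible, in any representation.

The goal of this paper is to settle the status of the products $\Im(\mm_p)\Im(\mm_q)$. Let $\Sigma(\mm)$ be the set of non-zero weights of the divisors of an atom $\mm$. We prove the following.
\begin{itemize}
\item Keeping exactly the products for which $\Sigma(\mm_p)\cap\Sigma(\mm_q)=\emptyset$ gives a \emph{minimal} integrity basis. This holds for $\OO(2)$ and for every compact generalized dihedral group (theorem~\ref{thm:main}), and fails for all other index-two extensions of a compact abelian group (proposition~\ref{prop:converse}).
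\item For $\OO(2)$ and harmonic orders at most $N$, these products have degree at most $N+2$, although a single atom may have degree $2N-1$. The bound is optimal for every $N\ge2$ (theorem~\ref{thm:degree}).
\item For $\OO(2)$, deleting \emph{all} these products leaves a functional basis. Atoms which involve at most four harmonic components suffice, and four is optimal (theorem~\ref{thm:functional}).
\end{itemize}

The paper is organized as follows. Groups and coordinates are introduced in section~\ref{sec:rep}, and the invariant theory we need in section~\ref{sec:inv}. Minimal integrity bases are obtained in section~\ref{sec:main}, degree bounds in section~\ref{sec:degree} and functional bases in section~\ref{sec:functional}. In section~\ref{sec:appl}, we recover by hand several computer results of~\cite{DOADK} and treat sixth-order tensors. Three proofs are deferred to appendix~\ref{sec:proofs}.

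\section{Real linear representations of generalized dihedral groups}\label{sec:rep}

\begin{defn}
A compact group $G$ is \emph{generalized dihedral} over a closed abelian subgroup $T$ if $G=T\sqcup\sigma T$, where $\sigma^2=1$ and $\sigma t\sigma=t^{-1}$ for all $t\in T$.
\end{defn}

\begin{exa}
The main example is $\OO(2)$, where $T=\SO(2)$ consists of the rotations $r_\theta$ and $\sigma$ is a reflection. The dihedral group $D_n$ of order $2n$ is another one. More generally, let $G$ be an \emph{axial group}, that is, a closed subgroup of $\OO(2)\times\OO(1)\subset\OO(3)$, and set $T=G\cap(\SO(2)\times\OO(1))$. Then either $G=T$ is abelian, or $G$ is generalized dihedral over $T$. Axial groups include those of transverse isotropy and the $27$ non-cubic crystallographic point groups.
\end{exa}

Let $(\VV,\rho)$ be a finite dimensional continuous real representation of a generalized dihedral group $G$. The group acts on complex-valued polynomials by $g\star f=f\circ\rho(g)^{-1}$. We say that $f$ has \emph{weight} $w$, where $w$ is a character of $T$, if $f\circ\rho(t)=w(t)f$ for all $t\in T$. The group of characters is written additively. It is $\ZZ$ for $\OO(2)$ and $\ZZ/n\ZZ$ for $D_n$.

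\begin{lem}\label{lem:variables}
The space of complex-valued linear forms on $\VV$ has a basis $\cX$ such that each $x\in\cX$ has a weight and satisfies $\sigma\star x=\overline{x}\in\pm\cX$.
\end{lem}

\begin{proof}
This space is the direct sum of its weight spaces $E_w$. Conjugation and $\sigma$ commute, and both exchange $E_w$ and $E_{-w}$. Thus $x\mapsto\overline{\sigma\star x}$ is an antilinear involution of $E_w$. For each pair $\{w,-w\}$ with $w\ne-w$, take a basis of $E_w$ fixed by this involution, and the conjugate basis of $E_{-w}$. If $w=-w$, then $E_w$ has a basis of real forms $y$ with $\sigma\star y=\pm y$, and we take $y$ or $iy$ according to the sign.
\end{proof}

We fix such a basis. A \emph{monomial} is, up to sign, a product of elements of $\cX$, and two monomials are called distinct if they are not equal up to sign. Distinct monomials are linearly independent. A monomial $\mm$ has a weight $w(\mm)$, and $\sigma\star\mm=\mb$ is a monomial of weight $-w(\mm)$.

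\begin{exa}
A representation of $\OO(2)$ has a harmonic decomposition
\begin{equation}\label{eq:harm}
\VV\simeq\nu_{-1}\HH^{-1}\oplus\nu_0\HH^0\oplus\HH^{n_1}\oplus\dots\oplus\HH^{n_r},\qquad n_k\ge1,
\end{equation}
into pseudo-scalars $\xi_j$, scalars $\lambda_j$ and harmonic tensors of orders $n_k$ (see~\cite[Section~3]{DOADK}). The latter have complex coordinates $z_k$, which are multiplied by $e^{in_k\theta}$ under $r_\theta$ and conjugated under $\sigma$. We take $\cX=\{i\xi_j,\lambda_j,z_k,\zb_k\}$, with weights $0,0,n_k,-n_k$. In examples, we index the $z$'s by their harmonic order and distinguish copies by a letter.
\end{exa}

\section{Invariant theory}\label{sec:inv}

Let $\cA=\inv(\VV,G)$ be the algebra of real $G$-invariant polynomials, and $\cA_+$ the ideal of those without constant term. An invariant is \emph{reducible} if it lies in $\cA_+^2$. By the graded Nakayama lemma, a family of homogeneous elements of $\cA_+$ is an integrity basis if and only if it spans $\cA_+/\cA_+^2$. It is a minimal one if and only if it gives a basis of this quotient.

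\begin{defn}
An \emph{atom} is a non-constant monomial of weight $0$ which has no divisor of weight $0$ other than $1$ and itself.
\end{defn}

No atom divides another one, so there are finitely many atoms by Dickson's lemma. We choose one in each set $\{\mm,\mb\}$ and call them $\mm_1,\dots,\mm_h$. For $\OO(2)$, the following generating set is the starting point of~\cite[Section~5.2]{DOADK}.

\begin{lem}\label{lem:span}
The algebra $\cA$ is spanned by the real parts of the monomials of weight $0$. It is generated by the $\Re(\mm_l)$ and the $\Im(\mm_p)\Im(\mm_q)$, $p\le q$.
\end{lem}

\begin{proof}
These polynomials are invariant. Conversely, let $f=\sum c_{\mm}\mm$ be in $\cA$. Only monomials of weight $0$ occur, and the equality $\sigma\star f=\overline f$ shows that the $c_{\mm}$ are real. Hence $f=\sum c_{\mm}\Re(\mm)$. Each $\mm$ is, up to sign, a product of factors $\Re(\mm_l)\pm i\Im(\mm_l)$. In the real part of this product, every term has an even number of factors $\Im(\mm_l)$.
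\end{proof}

\section{Minimal integrity bases}\label{sec:main}

\subsection{The general case}

\begin{defn}
The set of \emph{partial weights} of an atom $\mm$ is
\[
\Sigma(\mm):=\{w(a);\ a\text{ is a monomial dividing }\mm\}\setminus\{0\}.
\]
Two atoms $\mm,\mm'$ are \emph{resonant} if $\Sigma(\mm)\cap\Sigma(\mm')\ne\emptyset$, and \emph{non-resonant} otherwise.
\end{defn}

Since $w(\mm/a)=-w(a)$, we have $\Sigma(\mm)=-\Sigma(\mm)=\Sigma(\mb)$. This set is empty exactly when $\mm$ has degree one.

\begin{thm}\label{thm:main}
Let $\VV$ be a real representation of a compact generalized dihedral group $G$. A minimal integrity basis of $\inv(\VV,G)$ is formed by the non-zero polynomials among
\begin{equation}\label{eq:basis}
\Re(\mm_l)\quad(1\le l\le h),\qquad
\Im(\mm_p)\Im(\mm_q)\quad\bigl(p\le q,\ \ \Sigma(\mm_p)\cap\Sigma(\mm_q)=\emptyset\bigr).
\end{equation}
\end{thm}

The proof uses two lemmas. The first one applies the Gram identity for four plane vectors to four monomials of the same weight. It plays the role of the zero-corner relation of~\cite[Section~5]{CD}.

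\begin{lem}\label{lem:gram}
If $\mm$ and $\mm'$ are resonant atoms, then $\Im(\mm)\Im(\mm')$ is reducible.
\end{lem}

\begin{proof}
Let $w\in\Sigma(\mm)\cap\Sigma(\mm')$. We can write $\mm=a\overline b$ and $\mm'=c\overline d$, where $a,b,c,d$ are monomials of weight $w$. They are not constant, because $w\ne0$. For any four complex numbers,
\[
\Im(a\overline b)\Im(c\overline d)=\Re(a\overline c)\Re(b\overline d)-\Re(a\overline d)\Re(b\overline c).
\]
Here the four factors on the right belong to $\cA_+$.
\end{proof}

The second lemma is familiar in the theory of unique factorization of zero-sum sequences, which originates with Narkiewicz~\cite{Nar} (see also~\cite{GGW}).

\begin{lem}\label{lem:unique}
If $\mm$ and $\mm'$ are non-resonant atoms, the only divisors of $\mm\mm'$ of weight $0$ are $1$, $\mm$, $\mm'$ and $\mm\mm'$.
\end{lem}

\begin{proof}
Such a divisor is a product $aa'$, where $a$ divides $\mm$ and $a'$ divides $\mm'$. Then $w(a)=w(\mm'/a')$, and this weight vanishes by non-resonance. Hence $a\in\{1,\mm\}$ and $a'\in\{1,\mm'\}$.
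\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
The family generates $\cA$ by lemmas~\ref{lem:span} and~\ref{lem:gram}. We must show that it is linearly independent modulo $\cA_+^2$. For each $l$, and each non-resonant pair $p\le q$, set
\[
\cM_l=\{\mm_l,\mb_l\},\qquad
\cM_{pq}=\{\mm_p\mm_q,\ \mm_p\mb_q,\ \mb_p\mm_q,\ \mb_p\mb_q\}.
\]
Conjugation does not change $\Sigma$, so lemma~\ref{lem:unique} applies to all four products. In particular, these sets of monomials are pairwise disjoint. Let $\pi_l$ and $\pi_{pq}$ be the linear projections which keep only the monomials of $\cM_l$ and of $\cM_{pq}$ respectively. Each projection fixes the corresponding member of~\eqref{eq:basis} and annihilates the others.

By lemma~\ref{lem:span}, the space $\cA_+^2$ is spanned by the products
\[
\Re(u)\Re(v)=\tfrac14(uv+u\overline v+\overline uv+\overline u\,\overline v),
\]
where $u,v$ are non-constant monomials of weight $0$. None of the four terms is an atom. If one of them lies in $\cM_{pq}$, then by lemma~\ref{lem:unique} the monomials $u,v$ are $\mm_p,\mm_q$ up to order, sign and conjugation. Therefore
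\begin{equation}\label{eq:proj}
\pi_l(\cA_+^2)=0,\qquad \pi_{pq}(\cA_+^2)\subset\RR\,\Re(\mm_p)\Re(\mm_q).
\end{equation}

Suppose that a linear combination of the non-zero members of~\eqref{eq:basis} is reducible. By~\eqref{eq:proj}, the coefficient of each $\Re(\mm_l)$ vanishes. If the coefficient of $\Im(\mm_p)\Im(\mm_q)$ does not, then this product is a non-zero multiple of $\Re(\mm_p)\Re(\mm_q)$. None of the four factors is then zero, so $\mb_p\ne\pm\mm_p$ and $\mb_q\ne\pm\mm_q$. By lemma~\ref{lem:unique}, the four monomials listed in $\cM_{pq}$ are distinct, except that the two middle ones are equal if $p=q$. In both cases, the coefficients of $\mm_p\mm_q$ and $\mm_p\mb_q$ have the same sign in $\Re(\mm_p)\Re(\mm_q)$, and opposite signs in $\Im(\mm_p)\Im(\mm_q)$. This is a contradiction.
\end{proof}

\begin{exa}\label{ex:D12}
For $D_{12}$ acting on $\HH^3\oplus\HH^4$, the atoms are, up to conjugation, $|z_3|^2$, $|z_4|^2$, $z_3^4$ and $z_4^3$. In $\ZZ/12\ZZ$ we have $\Sigma(z_3^4)=\{3,6,9\}$ and $\Sigma(z_4^3)=\{4,8\}$. A minimal integrity basis is thus
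\[
|z_3|^2,\quad|z_4|^2,\quad\Re(z_3^4),\quad\Re(z_4^3),\quad\Im(z_3^4)\Im(z_4^3).
\]
\end{exa}

Weights and resonance make sense as soon as $T$ is abelian of index two in $G$, the odd part $\mm-\sigma\star\mm$ replacing $\Im(\mm)$. One may ask whether the rule holds in this generality. The next proposition, proved in appendix~\ref{sec:proofs}, shows that it already fails for a quadratic atom, which is resonant with itself.

\begin{prop}\label{prop:converse}
Let $T$ be a closed abelian subgroup of index two in a compact group $G$, and let $\sigma\in G\setminus T$. The following are equivalent.
\begin{enumerate}
\item $G$ is generalized dihedral over $T$.
\item For every real representation $\VV$ and every product $\mm$ of two linear forms of opposite non-zero weights, $(\mm-\sigma\star\mm)^2$ is reducible in $\inv(\VV,G)\otimes\CC$.
\end{enumerate}
\end{prop}

\subsection{Isotropic invariant and covariant algebras}

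For the representation~\eqref{eq:harm} of $\OO(2)$, the atoms are the $\lambda_j$, the $i\xi_j$, the $|z_k|^2$ and the \emph{proper atoms}. By the latter we mean the monomials $\prod z_k^{\alpha_k}\zb_k^{\beta_k}$, where $(\alpha,\beta)$ is an irreducible non-negative solution of $\sum n_k\alpha_k=\sum n_k\beta_k$ with $\alpha\ne\beta$. For such an atom,
\[
\Sigma(\mm)=\Bigl\{\sum_k n_k\gamma_k;\ \gamma_k\in\ZZ,\ -\beta_k\le\gamma_k\le\alpha_k\Bigr\}\setminus\{0\}.
\]
From now on $G=\OO(2)$, and $\mm_l$ runs over the proper atoms, one in each conjugate pair. Since $\Sigma(i\xi_j)=\emptyset$, theorem~\ref{thm:main} takes the following form.

\begin{cor}\label{cor:O2}
A minimal integrity basis of $\inv(\VV,\OO(2))$ is formed by
\begin{equation}\label{eq:short}
\lambda_j,\qquad|z_k|^2,\qquad\Re(\mm_l),\qquad\xi_j\xi_{j'}\ \ (j\le j'),\qquad\xi_j\Im(\mm_l),
\end{equation}
together with the products $\Im(\mm_p)\Im(\mm_q)$ such that $p<q$ and $\Sigma(\mm_p)\cap\Sigma(\mm_q)=\emptyset$.
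\end{cor}

\begin{rem}
The omitted products are reducible. This is therefore the only minimal integrity basis that can be extracted from the generating set of~\cite{DOADK}, up to signs.
\end{rem}

\begin{rem}
The covariant algebra is $\cov(\VV,\OO(2))=\inv(\VV\oplus\HH^1,\OO(2))$, so it is covered too. More generally, polynomial covariants with values in a representation $\WW$ are the invariants of $\VV\oplus\WW^*$ which are linear in $\WW^*$. Our generators are bi-homogeneous. Those of degree one in $\WW^*$ thus form a minimal generating set of this module of covariants.
\end{rem}

\section{Optimal degree bounds}\label{sec:degree}

Dividing all the $n_k$ by a common factor changes neither the atoms nor their resonances. We may thus assume that the $n_k$ have no common factor, and in general we set
\[
N:=\max(n_1,\dots,n_r)/\gcd(n_1,\dots,n_r).
\]
If $N=1$, all proper atoms are quadratic and resonant with each other.

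\begin{thm}\label{thm:degree}
Let $N\ge2$. The generators of corollary~\ref{cor:O2} satisfy
\[
\deg\Re(\mm_l)\le2N-1,\qquad \deg\xi_j\Im(\mm_l)\le2N,\qquad \deg\bigl(\Im(\mm_p)\Im(\mm_q)\bigr)\le N+2.
\]
All three bounds are attained for $\VV=\HH^{-1}\oplus\HH^1\oplus\HH^{N-1}\oplus2\HH^N$.
\end{thm}

The first two bounds follow from a result of Lambert~\cite{Lam}, whose argument we recall because we need it for the third. The weights of the factors of a proper atom $\mm$ of degree $\ell$ form a list of $\ell$ non-zero integers in $[-N,N]$. Its sum is zero, and no non-empty proper sublist has sum zero. For any ordering of the list, the partial sums $s_0=0,s_1,\dots,s_{\ell-1}$ are therefore distinct, and their differences lie in $\Sigma(\mm)$.

\begin{lem}[Lambert]\label{lem:lambert}
Let $a$ and $-b$ be the largest and the smallest weight in the list. For some ordering, all partial sums lie in $[1-b,a]$. In particular $\ell\le a+b$. Moreover, $a\ne b$ if $\ell\ge3$.
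\end{lem}

\begin{proof}
Add a positive weight when the current sum is at most $0$, and a negative one otherwise. This is always possible, since the total is zero, and it keeps the sums in $[1-b,a]$. If $a=b$, the sublist $(a,-b)$ has sum zero and so is the whole list.
\end{proof}

The main new ingredient is that an atom of degree greater than $N$ has every integer from $1$ to $N$ as a partial weight. It is proved in appendix~\ref{sec:proofs}.

\begin{lem}\label{lem:gap}
If $\mm$ is a proper atom and $c\notin\Sigma(\mm)$ for some integer $1\le c\le N$, then $\deg\mm\le N$.
\end{lem}

\begin{proof}[Proof of theorem~\ref{thm:degree}]
By lemma~\ref{lem:lambert}, atoms have degree at most $2N-1$, which gives the first two bounds. Let $\mm,\mm'$ be non-resonant proper atoms of degrees $\ell\ge\ell'\ge2$. If $\ell'=2$, then $\Sigma(\mm')=\{\pm c\}$ with $1\le c\le N$, and $\ell\le N$ by lemma~\ref{lem:gap}.

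Suppose that $\ell'\ge3$. Apply lemma~\ref{lem:lambert} to both atoms. This gives numbers $a,b,a',b'$ and sets of partial sums $P,P'$, of diameters $\delta\le a+b-1$ and $\delta'\le a'+b'-1$. By non-resonance, $a,b,a',b'$ are four distinct integers in $[1,N]$. For the same reason, the map $(s,s')\mapsto s+s'$ is injective on $P\times P'$. Hence
\[
\ell\ell'\le\delta+\delta'+1 .
\]
If $\ell'=3$, any two elements of $P'$ differ by a single weight, up to sign, so $\delta'\le\max(a',b')$. We get $3\ell\le a+b+\max(a',b')\le3N-3$, and $\ell+\ell'\le N+2$. If $\ell'\ge4$, we get $\ell\ell'\le a+b+a'+b'-1\le4N-7$. Since $(\ell-4)(\ell'-4)\ge0$,
\[
4(\ell+\ell')\le\ell\ell'+16\le4N+9,
\]
and again $\ell+\ell'\le N+2$.

In the given representation, $z_{Na}^{N-1}\zb_{N-1}^{N}$ is an atom of degree $2N-1$, so the first two bounds are attained. The atoms $z_1^{N-1}\zb_{N-1}$ and $z_{Na}\zb_{Nb}$ have partial weights $\{\pm1,\dots,\pm(N-1)\}$ and $\{\pm N\}$, so the third one is attained too. (For $N=2$, the symbols $z_1$ and $z_{N-1}$ refer to the two copies of $\HH^1$.)
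\end{proof}

\begin{cor}\label{cor:tensors}
Let $n\ge3$, let $\TT^n$ be the space of all 2D tensors of order $n$, and $\Sym^n$ that of the totally symmetric ones. The highest degree in a minimal isotropic integrity basis is $2n-2$ for both spaces if $n$ is odd. If $n$ is even, it is $n$ for $\TT^n$ and $n-1$ for $\Sym^n$.
\end{cor}

\begin{proof}
The harmonic orders are $n,n-2,\dots$, the first one occurring once. Pseudo-scalars occur exactly for $\TT^n$ with $n$ even.

If $n$ is odd, atoms have degree at most $2n-2$ by lemma~\ref{lem:lambert}, with equality for $z_n^{n-2}\zb_{n-2}^n$. For $n\ge5$, the products have degree at most $n+2\le2n-2$. For $n=3$ there are none, since $1$ is a partial weight of every proper atom.

If $n$ is even, then $N=n/2$ and the atom $z_n^{N-1}\zb_{n-2}^N$ has degree $n-1$. Theorem~\ref{thm:degree} gives the result, except for $\Sym^4$. That space has a single proper atom up to conjugation, and hence no product.
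\end{proof}

\section{Functional bases}\label{sec:functional}

The non-resonant products cannot be removed from the integrity basis. They are nevertheless functions of the other generators.

\begin{thm}\label{thm:functional}
For every real representation of $\OO(2)$, the invariants~\eqref{eq:short} separate the orbits. This remains true if one keeps only the atoms $\mm_l$ which involve at most four of the components $z_k$. The number four cannot be replaced by three.
\end{thm}

Bounds on the number of components needed for separation are studied for general groups in~\cite{DS}. The reduction to a lattice of exponents used below is standard for abelian groups (see~\cite{Dom}). The difficulty here is that $\Re(\mm_l)$ determines the argument of $\mm_l$ only up to a sign, which could depend on $l$.

Let $L=\{v\in\ZZ^r;\ \sum n_kv_k=0\}$. A non-zero $v\in L$ is \emph{primitive} if it is not a sum $g+g'$ of non-zero elements of $L$ with $|v_k|=|g_k|+|g'_k|$ for all $k$. The proper atoms are the monomials $\prod_{v_k>0}z_k^{v_k}\prod_{v_k<0}\zb_k^{-v_k}$ with $v$ primitive. With $(e_k)$ the canonical basis of $\ZZ^r$, the \emph{circuits}
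\[
c^{jk}=\frac{n_ke_j-n_je_k}{\gcd(n_j,n_k)},\qquad j\ne k,
\]
are primitive. The following fact is classical.

\begin{lem}\label{lem:circuits}
The circuits generate $L$.
\end{lem}

\begin{proof}
Given a prime $p$, choose $j$ such that $n_j$ has the least $p$-adic valuation. Then $D=\prod_{k\ne j}n_j/\gcd(n_j,n_k)$ is prime to $p$. For $v\in L$, adding multiples of the $c^{jk}$ to $Dv$ cancels all coordinates except the $j$-th, which then vanishes too. The quotient of $L$ by the circuits is thus annihilated by an integer prime to $p$. This holds for every $p$, so the quotient is trivial.
\end{proof}

The next lemma, proved in appendix~\ref{sec:proofs}, shows that the signs can be chosen coherently.

\begin{lem}\label{lem:cover}
Let $L_+,L_-$ be subgroups of $L$ whose union contains every primitive vector with at most four non-zero coordinates. Then $L_+=L$ or $L_-=L$.
\end{lem}

\begin{proof}[Proof of theorem~\ref{thm:functional}]
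Consider two points $(\xi,\lambda,z)$ and $(\xi',\lambda',z')$ at which the retained invariants agree. Then $\lambda'=\lambda$, $\xi'=\pm\xi$ and $|z'_k|=|z_k|$. We discard the components for which $z_k=0$, and define two characters of $L$ by
\[
\varphi(v)=\prod_k(z_k/|z_k|)^{v_k},\qquad\varphi'(v)=\prod_k(z'_k/|z'_k|)^{v_k}.
\]
Their real parts agree on the primitive vectors with at most four non-zero coordinates.

If $\xi\ne0$, we may assume that $\xi'=\xi$, after applying $\sigma$ to the second point if necessary. The invariants $\xi_j\Im(\mm_l)$ then show that $\varphi'=\varphi$ on the circuits, and hence on $L$. If $\xi=0$, lemma~\ref{lem:cover} applies to the subgroups $L_\pm=\{v\in L;\ \varphi'(v)=\varphi(v)^{\pm1}\}$. After applying $\sigma$ if necessary, we have again $\varphi'=\varphi$.

In both cases, the character $v\mapsto\prod(z'_k/z_k)^{v_k}$ of $\ZZ^r$ is trivial on $L$. It factors through $v\mapsto\sum n_kv_k$, so there is an angle $\theta$ such that $z'_k=e^{in_k\theta}z_k$ for all $k$. The two points lie in the same orbit.

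For the last assertion, consider in $2\HH^2\oplus2\HH^3$ the two points
\[
(z_{2a},z_{2b},z_{3a},z_{3b})=(1,e^{i\pi/3},1,\pm i).
\]
They are separated by $\Im(z_{2a}\zb_{2b})\Im(z_{3a}\zb_{3b})$. If the first, second, third or fourth component is omitted, they become related by $r_{4\pi/3}\sigma$, $\sigma$, $r_\pi$ or the identity, respectively. No invariant depending on three components separates them.
\end{proof}

\begin{rem}
Unlike theorem~\ref{thm:main}, this result does not extend to dihedral groups. In example~\ref{ex:D12}, only the product can distinguish $(z_3,z_4)$ from $(z_3,\zb_4)$.
\end{rem}

\section{Minimal bases for constitutive tensors and laws}\label{sec:appl}

We describe a proper atom by the identity between harmonic orders that it expresses. For instance, $z_{2a}z_{2b}\zb_4$ has \emph{type} $2+2=4$. Only positive partial weights are listed. The generators can be put in tensorial form with the formulas of~\cite[Section~7]{DOADK}.

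\subsection{Tensors of even order at most six}

Any family of such tensors decomposes as
\[
\nu_{-1}\HH^{-1}\oplus\nu_0\HH^0\oplus a\HH^2\oplus b\HH^4\oplus c\HH^6 .
\]
Its proper atoms have degree at most five, and are listed in table~\ref{tab:atoms}.

\begin{table}[ht]
\caption{Proper atoms for the harmonic orders $2$, $4$, $6$}\label{tab:atoms}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
Type & Partial weights & Conjugate pairs\\
\midrule
$2=2$ & $2$ & $\binom a2$\\
$4=4$ & $4$ & $\binom b2$\\
$6=6$ & $6$ & $\binom c2$\\
$2+2=4$ & $2,4$ & $\binom{a+1}2b$\\
$2+4=6$ & $2,4,6$ & $abc$\\
$2+2+2=6$ & $2,4,6$ & $\binom{a+2}3c$\\
$2+6=4+4$ & $2,4,6,8$ & $ac\binom{b+1}2$\\
$4+4+4=6+6$ & $2,4,6,8,12$ & $\binom{b+2}3\binom{c+1}2$\\
\bottomrule
\end{tabular}
\end{table}

Let $H$ be the sum of the last column. The number of non-resonant pairs is
\[
Q=\binom a2\binom b2+\binom a2\binom c2+\binom b2\binom c2+b\binom{a+1}2\binom c2 .
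\]
By corollary~\ref{cor:O2}, a minimal isotropic integrity basis has cardinality
\[
\nu_0+a+b+c+\binom{\nu_{-1}+1}2+(1+\nu_{-1})H+Q .
\]
Some values are given in table~\ref{tab:counts}. The first three rows agree with the computations of~\cite[Section~8]{DOADK}. The fourth concerns the sixth-order tensor of strain-gradient elasticity, which is a quadratic form on $2\HH^1\oplus\HH^3$.

\begin{table}[ht]
\caption{Cardinality of minimal isotropic integrity bases}\label{tab:counts}
\centering
\begin{tabular}{llrrr}
\toprule
Space & $(\nu_{-1},\nu_0,a,b,c)$ & $H$ & $Q$ & Cardinality\\
\midrule
Photoelasticity tensor & $(1,2,2,1,0)$ & 4 & 0 & 14\\
Two elasticity tensors & $(0,4,2,2,0)$ & 8 & 1 & 17\\
$\TT^4$ & $(3,3,4,1,0)$ & 16 & 0 & 78\\
Strain-gradient tensor & $(1,4,5,2,1)$ & 105 & 10 & 233\\
$\TT^6$ & $(10,10,15,6,1)$ & 1981 & 1575 & 23453\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Piezoelectricity law}

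Apart from scalars, the covariants of this law are the invariants of $3\HH^1\oplus2\HH^2\oplus\HH^3\oplus\HH^4$. By theorem~\ref{thm:degree}, only pairs of atoms of total degree at most six have to be inspected. The non-resonant ones have types
\[
(1=1,\ 2=2),\qquad(1=1,\ 2+2=4),\qquad(2=2,\ 1+3=4).
\]
They give $3+9+3=15$ products, which are those found by cleaning in~\cite{DOADK}.

\subsection{Twelfth-order totally symmetric tensor}

The four products found in~\cite{DOADK} for $\Sym^{12}$ correspond to the disjoint pairs of sets of partial weights
\[
\{2,4\},\{6,12\};\qquad\{4,8\},\{6,12\};\qquad\{4,8\},\{2,10,12\};\qquad\{6,12\},\{2,8,10\}.
\]
The highest degree found there is $11$, as given by corollary~\ref{cor:tensors}.

\section{Conclusion}

For $\OO(2)$, and for every compact generalized dihedral group, a minimal integrity basis can be read from the list of atoms by comparing their partial weights. The only computation left is the enumeration of the atoms, which is already required in the hemitropic case. For $\OO(2)$, the products of imaginary parts which remain have degree at most $N+2$, and none of them is needed to distinguish orbits. We do not claim that the functional basis of theorem~\ref{thm:functional} is minimal.

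\appendix

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of proposition~\ref{prop:converse}]
Both conditions are independent of the choice of $\sigma$. If (1) holds and $\mm=xy$, then
\[
(\mm-\sigma\star\mm)^2=(\mm+\sigma\star\mm)^2-4\,\bigl(x\,(\sigma\star x)\bigr)\bigl(y\,(\sigma\star y)\bigr),
\]
where the quadratic factors on the right are $G$-invariant. This gives (2).

If all elements of $G\setminus T$ are involutions, then $\sigma t\sigma=t^{-1}$ for $t\in T$, and (1) holds. So if (1) fails, we may assume that $\sigma^2\ne1$. By the Peter--Weyl theorem, there is an irreducible real orthogonal representation $(\WW,\rho)$ with $\rho(\sigma^2)\ne\mathrm{id}$. The subspace fixed by $T$ is $G$-stable and proper, hence zero. Let $U\subset\WW$ be an irreducible $T$-subspace. It has dimension one or two, and either $\WW=U\oplus\sigma U$ or $\WW=U$.

In the first case, take $\VV=\WW$ and $\mm(u+\sigma u')=\|u\|^2$. This is a product of two linear forms of opposite non-zero weights. There is no linear invariant and, by irreducibility, every quadratic invariant is a multiple of $\mm+\sigma\star\mm=\|u\|^2+\|u'\|^2$. Reducible quartic invariants are thus multiples of $(\|u\|^2+\|u'\|^2)^2$, and $(\|u\|^2-\|u'\|^2)^2$ is not one of them.

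In the second case, $\dim\WW=2$, because $\rho(\sigma)^2\ne\mathrm{id}$. For the same reason $\rho(\sigma)$ is not a reflection. Nor does $\rho(T)$ contain a reflection, since its axis would be $T$-stable. Hence $G$ acts on $\WW\simeq\CC$ by a character $\psi$ with $\psi(\sigma)^2\ne1$. Let $\epsilon$ be the non-trivial character of $G/T$. Let $G$ act on the coordinates $(x,y)$ of $\VV=\CC^2$ by $\psi$ and $\epsilon\psi$, and take $\mm=x\overline y$. Then $(\mm-\sigma\star\mm)^2=4x^2\overline y^2$. The complex invariants are spanned by invariant monomials, and none of $x$, $\overline y$, $x^2$, $\overline y^2$, $x\overline y$ is $G$-invariant. So $x^2\overline y^2$ is not reducible.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:gap}]
Consider the intervals of integers $J=[-c,N)$ and $J_0=[0,N-c)$. We construct a walk in $J$ which starts at $0$ and uses each weight in the list of $\mm$ exactly once.

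Suppose that the walk is at $s\in J$ and that some weights are unused. If $s+w\in J$ for an unused weight $w$, we make a \emph{simple step} to $s+w$. Otherwise, there are unused weights of both signs. Indeed, the unused weights add up to $-s$, so if they all had the same sign, each $s+w$ would lie between $s$ and $0$. Choose unused weights $a>0$ and $-b<0$. As neither gives a simple step,
\[
s+a\ge N,\qquad s-b<-c .
\]
Since $a,b\le N$, it follows that
\[
0\le N-a\le s<b-c\le N-c,\qquad 0\le N-b\le s+a-b<a-c\le N-c .
\]
Thus $s$ and $s+a-b$ both lie in $J_0$, and we make a \emph{double step} to $s+a-b$.

The weights used between the starting points of two steps form a non-empty proper sublist. These starting points are therefore distinct, and no two of them differ by $c$. If $P$ denotes their set, then $P$ and $P+c$ are disjoint. For $s\in J$, at least one of $s$ and $s+c$ lies in $[0,N)$, and both do if $s\in J_0$. Counting the elements of $P\sqcup(P+c)$ in $[0,N)$, we get
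\[
N\ge\#\{\text{simple steps}\}+2\,\#\{\text{double steps}\}=\deg\mm.\qedhere
\]
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:cover}]
Take a counterexample with $r$ minimal, and set $B=L\setminus(L_+\cup L_-)$. By minimality, each sublattice $\{v\in L;\ v_k=0\}$ is contained in $L_+$ or in $L_-$. So every element of $B$ has full support. Note also that the sum and the difference of an element of $L_+\setminus L_-$ and an element of $L_-\setminus L_+$ lie in $B$.

By lemma~\ref{lem:circuits}, there are circuits $c\in L_+\setminus L_-$ and $c'\in L_-\setminus L_+$. Since $c+c'\in B$, we have $r\le4$. Consequently, $B$ contains no primitive vector.

\emph{Step 1. We have $r=4$, the supports of $c$ and $c'$ are complementary, and}
\begin{equation}\label{eq:lower}
|v_k|\ge d_k:=|c_k+c'_k|\qquad\text{for all }v\in B\text{ and all }k.
\end{equation}
Given $v\in B$, choose $u\in B$ with $|u_k|\le|v_k|$ for all $k$, and with $\sum|u_k|$ minimal. As $u$ is not primitive, $u=g+g'$ with $g,g'$ non-zero in $L$ and $|u_k|=|g_k|+|g'_k|$. By the choice of $u$, neither $g$ nor $g'$ is in $B$. Since $u\in B$, we may assume that $g\in L_+\setminus L_-$ and $g'\in L_-\setminus L_+$. Then $g-g'\in B$, and the choice of $u$ forces $g$ and $g'$ to have disjoint supports. Each support has at least two elements, so $r=4$ and each has exactly two. The vectors $c+c'$, $g+c'$ and $c+g'$ lie in $B$ and so have full support. Hence $c$ and $c'$ have complementary supports, which are those of $g$ and $g'$ respectively. Thus $g$ and $g'$ are non-zero integer multiples of $c$ and $c'$, which proves~\eqref{eq:lower}.

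After renumbering, we may write $c=(d_1,-d_2,0,0)$ and $c'=(0,0,-d_3,d_4)$.

\emph{Step 2. For every $v\in L$, one of the four vectors}
\begin{equation}\label{eq:square}
v+\varepsilon c+\varepsilon'c',\qquad\varepsilon,\varepsilon'\in\{0,1\},
\end{equation}
\emph{lies in $B$.} Since $c\notin L_-$, we can choose $\varepsilon$ with $v+\varepsilon c\notin L_-$. Likewise, we can choose $\varepsilon'$ with $v+\varepsilon'c'\notin L_+$. As $c'\in L_-$ and $c\in L_+$, the resulting vector lies in neither subgroup.

\emph{Step 3. For every $v\in L$ and every $k$, the integer $d_k$ divides $v_k$.} Otherwise, after adding a multiple of $c+c'$ to $v$, both $v_k$ and $v_k+c_k+c'_k$ lie strictly between $-d_k$ and $d_k$. These are the only $k$-th coordinates of the vectors~\eqref{eq:square}, so step~2 contradicts~\eqref{eq:lower}.

\emph{Step 4.} We have $n_1d_1=n_2d_2$ and $n_3d_3=n_4d_4$. Write $n_1d_1/(n_3d_3)=\alpha/\beta$ with $\alpha,\beta$ coprime positive integers. By step~3, $L$ consists of the vectors
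\[
(t_1d_1,\ t_2d_2,\ -t_3d_3,\ -t_4d_4),\qquad t\in\ZZ^4,\quad\alpha(t_1+t_2)=\beta(t_3+t_4).
\]
As $\alpha$ and $\beta$ are coprime, such a vector is primitive whenever all $t_k\ge0$, $t_1+t_2=\beta$ and $t_3+t_4=\alpha$. Let $v$ correspond to $t=(0,\beta,0,\alpha)$. The vectors~\eqref{eq:square} then correspond to $t=(\varepsilon,\beta-\varepsilon,\varepsilon',\alpha-\varepsilon')$, so all four are primitive. By step~2 one of them lies in $B$, a contradiction.
\end{proof}

\end{document}
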